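# The monodromy conjecture fails for intersection cohomology on terminal hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Igusa zeta functions, topological zeta functions and $b$-functions are all defined for a function on a hypersurface with canonical singularities. We show that the Strong Monodromy Conjecture does not extend to this setting, and that the Weak Monodromy Conjecture does not extend to intersection cohomology. From any non-constant polynomial $h$ we construct a function on a factorial terminal hypersurface whose $b$-function is $s+1$, but whose zeta functions have every non-trivial pole of $h$, shifted by $-2$. Thus every rational number less than $-2$ occurs as a pole, of arbitrarily high order. We also give an explicit counterexample of dimension four.

## 1. Introduction

Let $f$ be a polynomial over a number field. The Strong Monodromy Conjecture of Igusa and Denef–Loeser [Ig, DL] predicts that the poles of the topological zeta function of $f$ are roots of the Bernstein–Sato polynomial $b_f(s)$. It predicts the same for the real parts of the poles of almost all $p$-adic zeta functions of $f$. The Weak Monodromy Conjecture asks only that these numbers exponentiate to monodromy eigenvalues.

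For hyperplane arrangements, Budur, Mustață and Teitler reduced the strong conjecture to the $n/d$ conjecture [BMT]. Bapat and Walters proved the latter for Weyl arrangements [BW], and Davis–Yang [DY] and Wu [Wu] proved it in general. See [Es, BSZ] for special classes of poles of arbitrary polynomials.

Both sides of the conjecture also make sense on a singular ambient space, and this paper asks whether they are still related there. Let $X=V(Q)\subset\mathbb A^N$ be a normal hypersurface with canonical singularities over a number field $k$. Let $\omega$ be its Poincaré residue form, and let $f$ be a non-constant regular function on $X$.

Let $K\supset k$ be a $p$-adic field with ring of integers $\mathcal O$, maximal ideal $\mathfrak p$ and residue field $\mathbb F_q$. We write $T=q^{-s}$ and set
$$Z_{X,f}(s)=\int_{X(\mathcal O)\cap X^{\rm reg}(K)}|f|^s\,|\omega| .$$
Choose a log resolution $\pi:Y\to X$ with $\operatorname{div}(\pi^*f)=\sum N_iE_i$ and $\operatorname{div}(\pi^*\omega)=\sum(\nu_i-1)E_i$. Let $E_I^\circ$ be the set of points that lie on $E_i$ exactly for $i\in I$. The topological zeta function is
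$$Z^{\rm top}_{X,f}(s)=\sum_I\chi(E_I^\circ)\prod_{i\in I}\frac1{N_is+\nu_i};$$
see [V1, LMVV]. For a polynomial $h$ on affine space we write $Z_h$ and $Z_h^{\rm top}$.

Let $\mathcal D$ be the Weyl algebra of $\mathbb C^N$. Let $\delta$ be the class of $1/Q$ in $\mathbb C[\mathbb A^N][1/Q]/\mathbb C[\mathbb A^N]$. As in [To], the *$b$-function of $f$ on $X$* is the monic polynomial $b_{X,f}$ of least degree such that
$$b_{X,f}(s)\,\delta f^s\in\mathcal D[s]\,\delta f^{s+1}.$$
For smooth $X$ this is the usual $b$-function. The intersection cohomology module of $X$ is a composition factor of $\mathcal D\delta$, since the two agree away from the singular locus. For $b$-functions on singular spaces defined through Hodge modules, see [Di, DP].

Our main result concerns the fourfold
$$W=V(xy-z^2+wv^2)\subset\mathbb A^5 .$$

**Theorem 1.1.** *Let $h\in k[u_1,\dots,u_m]$ be non-constant, let $X=W\times\mathbb A^m$, and let $f=v+h(u)$. Then $X$ is a factorial hypersurface with terminal singularities, and the following hold.*

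1. *We have $b_{X,f}(s)=s+1$, and the vanishing cycles $\varphi_f\mathrm{IC}_X$ are zero.*
2. *For every $p$-adic field $K\supset k$ with $h\in\mathcal O[u]$,*
$$Z_{X,f}(s)=\frac{1-q^{-2}}{1-q^{-1}T}-\frac{q^{-1}-q^{-2}}{1-q^{-2}T}+\frac{(1-T)(1-q^{-3}T)}{q(q+1)(1-q^{-1}T)(1-q^{-2}T)}\,Z_h(s+2).$$
3. *We have*
$$Z^{\rm top}_{X,f}(s)=\frac2{s+1}-\frac1{s+2}+\frac{s(s+3)}{2(s+1)(s+2)}\,Z^{\rm top}_h(s+2).$$

So the $b$-function and the intersection complex do not distinguish $f$ from a submersion, while the zeta functions of $f$ determine those of $h$. This has the following consequence.

**Corollary 1.2.** *Let $\alpha>2$ be rational and let $r\ge1$. There are a factorial terminal hypersurface $X$ and a function $f$, defined over $\mathbb Z$, with $b_{X,f}(s)=s+1$ and $\varphi_f\mathrm{IC}_X=0$, such that $-\alpha$ is a pole of order at least $r$ of $Z^{\rm top}_{X,f}$, and of $Z_{X,f}$ over every $p$-adic field.*

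These varieties have dimension at least five. A terminal threefold has isolated singularities, so its intersection complex and its constant sheaf have the same nearby cycles up to shift. The first dimension in which they can differ is four, and there is already a counterexample there.

**Theorem 1.3.** *Let $X=V\big(xy-z^2+t(t-u^3)^2\big)\subset\mathbb A^5$ and let $f=t$. Then $X$ is factorial and terminal, and the following hold.*

1. *The polynomial $b_{X,f}(s)$ divides $(s+1)(s+\frac32)$, and every monodromy eigenvalue on $\psi_f\mathrm{IC}_X$ is $\pm1$.*
2. *If $q$ is odd, then $Z_{X,f}$ has a pole with real part $-17/6$.*
3. *We have*
$$Z^{\rm top}_{X,f}(s)=\frac2{s+1}-\frac3{4(2s+3)}-\frac{21}{4(6s+17)}.$$

These results do not settle the conjecture on a smooth ambient space. They also do not contradict its analogue for the ordinary cohomology of Milnor fibers on $X$, as we explain in Section 6. They refute the extension to $b_{X,f}$ and to intersection cohomology, which I have not seen stated in print as a conjecture.

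The closest earlier work I know is that of Rodrigues [Ro], who showed that the conjecture for ordinary cohomology can fail on normal surfaces. Veys [V2] showed that on a smooth space, a differential form with zeros can produce poles unrelated to monodromy. In our examples $\omega$ generates the canonical sheaf, but integration along the fibers produces a term that behaves like such a zero.

Two ingredients are classical facts about $\mathfrak{sl}_2$. For fixed $w\ne0$, the equation of $W$ is a quadratic twist of the relation $\Delta=\xi^2$ between the discriminant and the Vandermonde determinant that is used in [BW]. Identity (1) below is then Harish-Chandra's formula for the radial part of the Laplacian. Lemma 4.3 is a case of Shalika's germ expansion [Sh]. We prove both directly.

## 2. Singularities of the ambient spaces

We treat the two theorems together. Write $Q=xy-z^2+wv^2$ and $v=t-h(u)$, so that $f=t$.

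* In *Case I* (Theorem 1.1), the coordinates are $x,y,z,w,t,u_1,\dots,u_m$.
* In *Case II* (Theorem 1.3), the coordinates are $x,y,z,t,u$, and we have $w=t$ and $h=u^3$.

**Proposition 2.1.** *In both cases, $X=V(Q)$ is factorial and terminal.*

*Proof.* The polynomial $z^2-wv^2$ is irreducible, so $x$ is a prime element of $\mathbb C[X]$. Inverting $x$ eliminates $y$ and leaves a localized polynomial ring. By Nagata's criterion, $X$ is factorial.

Use $v$ as a coordinate in place of $t$, so that $w=v+u^3$ in Case II. Let $Y$ be the strict transform of $X$ under the blow-up of $C=V(x,y,z,v)$. We denote chart coordinates by primes.

In the $x$-chart the equation of $Y$ can be solved for $y'$, and in the $y$-chart it can be solved for $x'$. In the $v$-chart the equation is $x'y'-z'^2+w=0$. This can be solved for $w$ in Case I and for $v$ in Case II. These three charts cover $Y$, because the equation in the $z$-chart is $x'y'-1+wv'^2=0$. Hence $Y$ is smooth.

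The exceptional divisor $E$ is a family of quadric surfaces of rank at least three over $C$, so it is reduced and irreducible. The center $C$ has codimension four in affine space, and $Q$ has multiplicity two along it. Adjunction gives $K_{Y/X}=(3-2)E=E$, so $X$ is terminal. $\square$

## 3. Functional equations for $\delta$

Let $\Box=4\partial_x\partial_y-\partial_z^2$. For the moment, regard $w$ and $v$ as independent variables. Then
$$\Box\, Q^{-1}=-6Q^{-2}+8(xy-z^2)Q^{-3},\qquad \partial_v^2Q^{-1}=-2wQ^{-2}+8w^2v^2Q^{-3}.$$
It follows that
$$\partial_v^2Q^{-1}=-w\,\Box\,Q^{-1}.\tag{1}$$
We also have
$$w\partial_wQ^{-1}=\tfrac v2\,\partial_vQ^{-1},\qquad w\partial_w\partial_vQ^{-1}=\tfrac12\,\partial_vQ^{-1}+\tfrac v2\,\partial_v^2Q^{-1}.\tag{2}$$

Now return to Cases I and II. Let $\delta'$ be the class of $-2wvQ^{-2}$, which is the result of substituting for $v$ and $w$ in $\partial_vQ^{-1}$. Let $\mathcal D_0\subset\mathcal D$ be the subalgebra of operators that commute with $t$.

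**Lemma 3.1.** *In both cases there is an operator $R\in\mathcal D_0$ with $\delta'=R\delta$.*

*Proof.* Write $h_i=\partial h/\partial u_i$. The chain rule and (1) give
$$\partial_{u_i}\delta=-h_i\delta',\qquad \partial_{u_i}\delta'=wh_i\,\Box\,\delta .$$
So the left ideal $J=\{P\in\mathcal D_0\mid P\delta'\in\mathcal D_0\delta\}$ contains every $h_i$ and every $\partial_{u_i}$. A left ideal contains the commutator of any two of its elements. Hence $J$ contains all partial derivatives of $h$ of positive order. Since $h$ is non-constant, one of these is a non-zero constant. $\square$

We use the following standard facts [Ka, Ma]. Nearby and vanishing cycles along $t$ are exact functors on regular holonomic modules, and they are computed by the $V$-filtration. Suppose that such a module is generated by an element $\mu$ with $c(t\partial_t)\mu\in t\mathcal D_0\mu$, where $c$ is a non-zero polynomial. Then the monodromy eigenvalues on its nearby cycles are among the numbers $e^{-2\pi i\beta}$ with $c(\beta)=0$.

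*Proof of Theorem 1.1(1).* In Case I we have $\partial_t\delta=\delta'=R\delta$. Therefore
$$(\partial_t-R)\,\delta t^{s+1}=(s+1)\,\delta t^s .$$
Near a point of $X$ with $t=0$ and $x\ne0$, the functions $Q$ and $t$ are part of a coordinate system. The local $b$-function there is $s+1$. Thus $b_{X,f}(s)=s+1$.

Since $[\partial_t,\mathcal D_0]\subset\mathcal D_0$, the module $M=\mathcal D\delta$ equals $\mathcal D_0\delta$. Put $V^jM=t^jM$ for $j\ge0$ and $V^jM=M$ for $j\le0$. This is a good filtration, and $t\partial_t$ acts on $\operatorname{gr}^j$ by $j$. It is therefore the $V$-filtration. It has no graded pieces of negative or non-integral index, so $\varphi_tM=0$. By exactness, $\varphi_f\mathrm{IC}_X=0$. $\square$

*Proof of Theorem 1.3(1).* Put $\theta=t\partial_t$ and $a=\frac v2+t$. In Case II both $w$ and $v$ have $t$-derivative equal to $1$. The chain rule, (1) and (2) give
$$\theta\delta=a\delta',\qquad \theta\delta'=\tfrac12\delta'-ta\,\Box\,\delta,\qquad \theta(a)=\tfrac32t .$$
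Combining these with Lemma 3.1, we obtain
$$\theta\left(\theta-\tfrac12\right)\delta=tS\delta,\qquad\text{where } S=\tfrac32R-a^2\Box\in\mathcal D_0 .\tag{3}$$
So the only possible eigenvalues on the nearby cycles of $\mathcal D\delta$ are $\pm1$. By exactness the same holds for $\mathrm{IC}_X$.

Equation (3) also gives $(\theta-s)(\theta-s-\frac12)\,\delta t^s=S\,\delta t^{s+1}$. Substituting $\theta=\partial_tt-1$, we find
$$(s+1)\left(s+\tfrac32\right)\delta t^s=\Big(S-\big(\partial_tt-2s-\tfrac52\big)\partial_t\Big)\,\delta t^{s+1}.\qquad\square$$

## 4. Computation of the $p$-adic integrals

We normalize Haar measure so that $\mathcal O$ has volume one, and we take $\operatorname{Re}s>0$. The next two lemmas give the formula in Theorem 1.1.

**Lemma 4.1.** *For non-zero $v\in\mathcal O$, we have*
$$|v|^{-2}\operatorname{vol}\{(x,y,z)\in\mathcal O^3\mid |xy-z^2|\le|v|^2\}=1+q^{-1}-q^{-1}|v| .$$

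*Proof.* Denote the left side by $\phi_j$ when $\operatorname{ord}v=j$. Clearly $\phi_0=1$.

Let $j\ge1$. The cone $xy=z^2$ has $q^2-1$ non-zero points over $\mathbb F_q$, and all of them are smooth. By Hensel's lemma, each of these residue classes contributes volume $q^{-3}q^{-(2j-1)}$. By rescaling, the zero class contributes $q^{-3}q^{-2(j-1)}\phi_{j-1}$. Hence $\phi_j=1-q^{-2}+q^{-1}\phi_{j-1}$, and the formula follows by induction. $\square$

**Lemma 4.2.** *For $c\in\mathcal O$, we have $\int_{\mathcal O}|t-c|\,|t|^s\,dt=A+B\,|c|^{s+2}$, where*
$$A=\frac{1-q^{-1}}{1-q^{-2}T},\qquad B=-\frac{(1-T)(1-q^{-3}T)}{(q+1)(1-q^{-1}T)(1-q^{-2}T)} .$$

*Proof.* We have $A=\int_{\mathcal O}|t|^{s+1}dt$, which settles the case $c=0$. Let $c\neq0$. The difference $|t-c|-|t|$ vanishes for $|t|>|c|$. Rescaling by $c$ gives the stated form, with
$$B=\int_{\mathcal O}(|t-1|-|t|)\,|t|^s\,dt .$$
Only $\mathfrak p$ and $1+\mathfrak p$ contribute to this integral. Their contributions are
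$$\frac{(1-q^{-1})^2q^{-1}T}{(1-q^{-1}T)(1-q^{-2}T)}\qquad\text{and}\qquad-\frac1{q+1},$$
and the sum of these is the stated expression. $\square$

*Proof of Theorem 1.1(2).* The locus $v=0$ has measure zero. On its complement we have $w=(z^2-xy)/v^2$ and $|\omega|=|v|^{-2}\,dx\,dy\,dz\,dv\,du$. The condition $w\in\mathcal O$ is the inequality in Lemma 4.1. Setting $t=v+h(u)$, we get
$$Z_{X,f}(s)=\int_{\mathcal O^{m+1}}\big(1+q^{-1}-q^{-1}|t-h(u)|\big)\,|t|^s\,dt\,du .$$
By Lemma 4.2, this equals
$$\frac{1-q^{-2}}{1-q^{-1}T}-q^{-1}A-q^{-1}B\,Z_h(s+2).\qquad\square$$

For Theorem 1.3 we need the volumes of the individual surfaces $xy=z^2-D$. For the rest of this section, $q$ is odd. For $D\in K^\times$ of order $e$, define
$$\gamma(D)=\begin{cases}0&\text{if $D$ is a square},\\ 2q^{-1-e/2}&\text{if $e$ is even and $D$ is not a square},\\ (1+q^{-1})\,q^{-(e+1)/2}&\text{if $e$ is odd}.\end{cases}$$
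Observe that $\gamma(Dv^2)=\gamma(D)\,|v|$.

**Lemma 4.3.** *For non-zero $D\in\mathcal O$, the set of $\mathcal O$-points of the surface $xy=z^2-D$ has volume $1+q^{-1}-\gamma(D)$ with respect to $|dx\,dz/x|$.*

*Proof.* Integrating first in $x$ shows that the volume is
$$(1-q^{-1})\int_{\mathcal O}\big(1+\operatorname{ord}(z^2-D)\big)\,dz=(1-q^{-1})\sum_{j\ge0}\operatorname{vol}\{z\in\mathcal O\mid z^2\equiv D \bmod \mathfrak p^j\}.$$
For $j\le e$, the $j$th term is $q^{-\lceil j/2\rceil}$. For $j>e$, it is $2q^{e/2-j}$ if $D$ is a square, and zero otherwise. Summing the geometric series gives the formula in each of the three cases. $\square$

*Proof of Theorem 1.3(2).* Apply Lemma 4.3 with $D=t(t-u^3)^2$. This gives
$$Z_{X,f}(s)=\frac{1-q^{-2}}{1-q^{-1}T}-\int_{\mathcal O}\gamma(t)\,|t|^s\left(\int_{\mathcal O}|t-u^3|\,du\right)dt .$$
The inner integral equals $c_0+G(t)$, where
$$c_0=\int_{\mathcal O}|u|^3du=\frac{1-q^{-1}}{1-q^{-4}},\qquad G(t)=\int_{|u|^3\le|t|}\big(|t-u^3|-|u|^3\big)\,du .$$
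We have $G(\lambda^3t)=|\lambda|^4G(t)$. Put $a_j=\int_{\operatorname{ord}t=j}\gamma(t)G(t)\,dt$. Multiplying $t$ by the sixth power of a uniformizer multiplies $dt$, $\gamma$ and $G$ by $q^{-6}$, $q^{-3}$ and $q^{-8}$ respectively. Hence $a_{j+6}=q^{-17}a_j$, and
$$Z_{X,f}(s)=\frac{1-q^{-2}}{1-q^{-1}T}-c_0(1-q^{-1})\,\frac{q^{-1}+(q^{-2}+q^{-3})T}{1-q^{-3}T^2}-\frac{\sum_{j=0}^5a_jT^j}{1-q^{-17}T^6}.\tag{4}$$

When $\operatorname{ord}t=1$, both $\gamma(t)$ and $G(t)$ are positive, so $a_1>0$. The last numerator in (4) is therefore a non-zero polynomial of degree at most five. It cannot vanish at all six roots of its denominator. So the last term has a pole with $\operatorname{Re}s=-17/6$, and the other two terms are holomorphic there. $\square$

## 5. Passage to topological zeta functions

We use the limit argument of Denef and Loeser [DL], which also applies when $X$ is singular.

**Lemma 5.1.** *Fix a finite place of $k$ outside a finite set depending on $(X,f)$, and a prime $\ell$ different from its residue characteristic. Let $K_n$ be the unramified extension of degree $n!$ of the completion of $k$ at this place. For every positive integer $s$, the rational numbers $Z_{X,f}(s)$, computed over $K_n$, converge $\ell$-adically to $Z^{\rm top}_{X,f}(s)$.*

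*Proof.* At almost all places, a log resolution extends to a proper morphism from a smooth $\mathcal O$-scheme with a relative normal crossings divisor. By properness, $Y(\mathcal O)\to X(\mathcal O)$ is bijective outside sets of measure zero. The local computation in [De] then gives
$$Z_{X,f}(s)=q^{-\dim X}\sum_I\#E_I^\circ(\mathbb F_q)\prod_{i\in I}\frac{q-1}{q^{N_is+\nu_i}-1}.$$
As $n\to\infty$, the cardinality $q$ of the residue field of $K_n$ tends $\ell$-adically to $1$. The Frobenius eigenvalues on compactly supported $\ell$-adic cohomology are $\ell$-adic units, so their $n!$-th powers also tend to $1$. By the trace formula, $\#E_I^\circ(\mathbb F_q)$ tends to the Euler characteristic of the reduction of $E_I^\circ$. At almost all places this equals $\chi(E_I^\circ)$. Finally, each fraction tends to $1/(N_is+\nu_i)$. $\square$

*Proof of Theorem 1.1(3).* Fix a positive integer $s$. Apply Lemma 5.1 to both $(X,f)$ and $(\mathbb A^m,h)$ in the identity of Theorem 1.1(2). The three coefficients are rational functions of $q$, with values
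$$\frac2{s+1},\qquad-\frac1{s+2},\qquad\frac{s(s+3)}{2(s+1)(s+2)}$$
at $q=1$. So the two sides of the claimed formula agree at all positive integers. Since they are rational functions of $s$, they are equal. $\square$

*Proof of Corollary 1.2.* Write $\alpha=2+j/d$ with $j,d$ positive integers. Let $h_0=(u_1u_2+\dots+u_{2j-1}u_{2j})^d$. The formula for a split quadratic form [Ig] gives
$$Z_{h_0}(s)=\frac{(1-q^{-1})(1-q^{-j})}{(1-q^{-1-ds})(1-q^{-j-ds})},\qquad Z^{\rm top}_{h_0}(s)=\frac j{(ds+1)(ds+j)} .$$
Let $h$ be the product of $r+1$ copies of $h_0$ in disjoint variables. Its zeta functions are the $(r+1)$st powers of those of $h_0$. They therefore have a pole of order at least $r+1$ at $-j/d$.

Now apply Theorem 1.1. On the real half-line $s<-2$, the first two terms of each formula are holomorphic. The coefficient in the third term has no zero there, apart from a simple zero at $s=-3$. So $-\alpha$ is a pole of order at least $r$. $\square$

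*Proof of Theorem 1.3(3).* Take the residue characteristic to be greater than $3$. Suppose that $\operatorname{ord}t=i\in\{0,1,2\}$. If $i=0$, let $\rho(t)$ be the number of cube roots of $t$ modulo $\mathfrak p$, and otherwise let $\rho(t)=0$. In the integral defining $G$, the set $\mathfrak p$ contributes $q^{-1-i}-q^{-4}c_0$. The residue class of each cube root contributes $-1/(q+1)$. Thus
$$G(t)=q^{-1-i}-q^{-4}c_0-\frac{\rho(t)}{q+1}.$$
Cubing maps each square class of $\mathbb F_q^\times$ to itself, so $\rho$ has average $1$ on each such class. It follows that
$$a_j=(1-q^{-1})\,q^{-j-4\lfloor j/3\rfloor}\,\gamma_j\,g_{j\bmod 3}.$$
Here $\gamma_j=q^{-1-j/2}$ for even $j$, and $\gamma_j=(1+q^{-1})q^{-(j+1)/2}$ for odd $j$, while
$$g_0=q^{-1}-q^{-4}c_0-\frac1{q+1},\qquad g_1=q^{-2}-q^{-4}c_0,\qquad g_2=q^{-3}-q^{-4}c_0 .$$

For a fixed positive integer $s$, formula (4) is now an explicit rational function of $q$. At $q=1$ we have $c_0=\frac14$ and $(g_0,g_1,g_2)=(\frac14,\frac34,\frac34)$. Also $\gamma_j$ equals $1$ for even $j$ and $2$ for odd $j$. Therefore
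$$\lim_{q\to1}\ \frac{\sum_{j=0}^5a_jT^j}{1-q^{-1}}=(1+2)\left(\frac14+\frac34+\frac34\right)=\frac{21}4 .$$
The three terms of (4) tend to $\frac2{s+1}$, $-\frac3{4(2s+3)}$ and $-\frac{21}{4(6s+17)}$. Lemma 5.1 completes the proof. $\square$

## 6. Relationship to ordinary cohomology

We end by locating the missing eigenvalues in Theorem 1.1. Consider a singular point of $W$ with $w\neq0$. The Milnor fiber of $v$ at this point is the product of a disk with a smoothing $xy-z^2=-wv^2$ of the $A_1$ surface singularity. It has the homotopy type of $S^2$. Its monodromy is the square of the $A_1$ monodromy, so it acts trivially on cohomology.

By the Thom–Sebastiani theorem for constructible sheaves [Mas], every eigenvalue on the vanishing cohomology of $h$ occurs in the ordinary cohomology of a Milnor fiber of $v+h$. Hence the Weak Monodromy Conjecture for $h$ implies its analogue for $(X,f)$ with constant coefficients. Since $\varphi_f\mathrm{IC}_X=0$, these vanishing cycles come entirely from the part of the constant sheaf that is supported on the singular locus. A formulation of the conjecture on singular spaces must therefore use more than the intersection complex, even for factorial terminal hypersurfaces.
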